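\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\om}{\omega}
\newcommand{\qf}[1]{\bar{\sf #1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Ei}{\exists^\infty}
\newcommand{\Ai}{\forall^\infty}
\newcommand{\lem}{\leq_{\sf m}}
\newcommand{\ledm}{\leq_{\sf dm}}
\newcommand{\ltm}{<_{\sf m}}
\newcommand{\ltdm}{<_{\sf dm}}
\newcommand{\eqm}{\equiv_{\sf m}}
\newcommand{\eqdm}{\equiv_{\sf dm}}
\newcommand{\du}{{\sf d}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\hyp}{\overset{!}{\leq}_{\sf m}}

\title[Quantifier-Patterns at the Third Level]{Quantifier-Patterns at the Third Level:\\ A Short Proof of the Classification}
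\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short, self-contained proof of Kihara's classification of the $\Sigma_3$ and $\Pi_3$ quantifier-patterns under realizability-theoretic many-one reducibility and di-reducibility, including the order between the classes.
The main simplification is to work one level higher: all the separations at level three follow formally from one continuity argument about two $\Pi_4$-patterns.
\end{abstract}

\section{Introduction}

Classical many-one reducibility sees only the truth values of instances, so it cannot tell two $\Pi_3$-complete problems apart.
A finer comparison is possible when a problem is given by a formula.
A true instance then has witnesses in the sense of Kleene's realizability \cite{Kle45,Tro98}, and one can require a reduction to translate witnesses in both directions.
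This requirement appears in Levin's work on search problems \cite{Lev73} and, implicitly, in Veldman's work on the intuitionistic Borel hierarchy \cite{Vel09}.
Kihara \cite{KihMany} brought it into computability theory and used it to separate natural $\Sigma_2$-complete problems.

In \cite{KihArith}, Kihara showed that the degree of a natural problem is often explained by its {\em quantifier-pattern}, a word in $\exists$, $\forall$, $\Ei$ (infinitely many) and $\Ai$ (all but finitely many).
He also introduced {\em di-reducibility}, in which one map of instances serves for a formula and its dual together.
His classification theorem \cite[Theorem 4.1 and Section 4.2]{KihArith} gives the following counts and determines all reductions between the classes (see Theorem \ref{thm:main}).
\begin{itemize}
\item The $\Sigma_3$-patterns form $3$ many-one classes.
\item The $\Pi_3$-patterns form $5$ many-one classes.
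\item The $\Pi_3$-patterns form $7$ di-many-one classes.
\end{itemize}

The proof in \cite{KihArith}, the only one we know of, first cuts the $\Sigma_3$-patterns down to a list of sixteen and then collapses the list by individual reductions.
It separates the remaining classes by six non-reducibility results.
Four of these have their own continuity arguments, and the other two rest on an amalgamation lemma from \cite{KihMany}.

Our key idea is that a reduction between two patterns persists when the same quantifier is written in front of both.
A separation of longer patterns therefore yields separations of shorter ones, and it pays to leave the third level.
We prove
\[
\forall\Ai\forall\not\lem\Ei\Ai\exists
\qquad\text{and}\qquad
\forall\exists\forall\not\lem\Ei\Ai\forall\exists
\]
by one argument, which tests a reduction only on the zero array and on arrays with a single nonzero entry.
Each separation in the classification then takes one line.
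On the positive side, a short induction leads directly to the seven di-many-one classes, and two elementary reductions account for all further collapses.

The ingredients are largely Kihara's.
Lemmas \ref{lem:prefix} and \ref{lem:rules} correspond to his prefixing lemma, his absorption rules and the repetition map of \cite[Propositions 2.25 and 4.3]{KihArith}.
Lemma \ref{lem:two} streamlines his uses of finite conjunctions and least witnesses in \cite[Propositions 4.4--4.7]{KihArith}.
Lemma \ref{lem:cover} isolates the diagonalization behind \cite[Theorems 4.14 and 4.15]{KihArith}.
The proof of Theorem \ref{thm:sep} follows the plan of those two theorems, including their use of maxima, and adds the finite-interval observation from \cite[Theorem 4.12]{KihArith}.
What is new is the stronger statement at level four, the derivation of all separations from it, and the normal form that replaces the enumeration.
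No result of \cite{KihArith} or \cite{KihMany} is assumed below.

Our separation uses only continuity, so the same proof gives the classification for the continuous (Wadge) version of these reducibilities.

\section{Basic definitions}

The definitions in this section are those of \cite[Section 2]{KihArith}.
We fix a computable pairing bijection with $\pair{n,s}\geq n$.

\subsection{Quantifier}
A {\em quantifier-pattern} is a finite word $\qf{Q}={\sf Q}_1\dots{\sf Q}_\ell$ over $\{\exists,\forall,\Ei,\Ai\}$.
The empty word is allowed for convenience.
A {\em $\qf{Q}$-formula} has the form ${\sf Q}_1n_1\dots{\sf Q}_\ell n_\ell\;\theta(\bar{n},x)$, where $\theta$ is bounded and the {\em instance} $x$ is a function parameter.

\begin{definition}\label{def:level}
The one-letter patterns $\exists$, $\forall$, $\Ei$, $\Ai$ have levels $\Sigma_1$, $\Pi_1$, $\Pi_2$, $\Sigma_2$, in this order.
The levels of longer patterns are read from the following table.
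\[
\begin{array}{c|cccc}
\qf{Q} & \exists\qf{Q} & \forall\qf{Q} & \Ei\qf{Q} & \Ai\qf{Q}\\ \hline
\Sigma_n & \Sigma_n & \Pi_{n+1} & \Pi_{n+1} & \Sigma_{n+2}\\
\Pi_n & \Sigma_{n+1} & \Pi_n & \Pi_{n+2} & \Sigma_{n+1}
\end{array}
\]
\end{definition}

\subsection{Realizability}

\begin{definition}
A true bounded formula has a trivial {\em witness}, and a false one has none.
Below, $\alpha_n$ stands for a witness for $\varphi(n)$.
\begin{itemize}
\item A witness for $\exists n\,\varphi(n)$ is a pair $(n,\alpha_n)$.
\item A witness for $\forall n\,\varphi(n)$ is a sequence $(\alpha_n)_{n\in\om}$.
\item A witness for $\Ai n\,\varphi(n)$ is a {\em threshold} $c$ together with $(\alpha_n)_{n\geq c}$.
\item A witness for $\Ei n\,\varphi(n)$ is a sequence $(n_i,\beta_i)_{i\in\om}$ in which $n_i\geq i$ and $\beta_i$ is a witness for $\varphi(n_i)$.
\end{itemize}
Witnesses are coded in $\om^\om$ and need not be computable.
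\end{definition}

A formula is true iff it has a witness.
If a true formula has a $\Sigma_1$-, $\Pi_1$- or $\Pi_2$-pattern, a witness can be computed from its parameters by search.
Hence we may leave witnesses for such subformulas out of the notation.

\begin{definition}
We write $\varphi\lem\psi$ if there are computable functionals $\eta,r_-,r_+$ such that, for every instance $x$:
\begin{enumerate}
\item $\varphi(x)$ and $\psi(\eta(x))$ have the same truth value;
\item $r_-(\alpha,x)$ is a witness for $\psi(\eta(x))$ whenever $\alpha$ is one for $\varphi(x)$;
\item $r_+(\beta,x)$ is a witness for $\varphi(x)$ whenever $\beta$ is one for $\psi(\eta(x))$.
\end{enumerate}
\end{definition}

The first clause follows from the other two.
Instances may range over all functions, as in \cite[Section 3]{Open}, or over the computable ones, as in \cite{KihArith}.
Our proofs apply to both conventions, since our reductions work on all instances and our separation uses only finitely supported ones.

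\subsection{Dual quantifier}
The {\em dual} $\qf{Q}^\du$ of a pattern is obtained by exchanging $\exists$ with $\forall$ and $\Ei$ with $\Ai$.
This exchanges the levels $\Sigma_n$ and $\Pi_n$.
The dual of the formula $\qf{Q}\bar{n}\,\theta$ is $\qf{Q}^\du\bar{n}\,\neg\theta$.

\begin{definition}
We write $\varphi\ledm\psi$ if a single $\eta$ serves for both $\varphi\lem\psi$ and $\varphi^\du\lem\psi^\du$.
\end{definition}

For a pattern $\qf{Q}$ of length $\ell$ and an array $x\colon\om^\ell\to\om$, let $\pair{\qf{Q}}(x)$ be the formula $\qf{Q}\bar{n}.\ x(\bar{n})=0$.
Every formula $\qf{Q}\bar{n}\,\theta(\bar{n},x)$ with $\theta$ decidable in $x$ is di-reducible to $\pair{\qf{Q}}$: send $x$ to the array that is $0$ where $\theta$ holds and $1$ elsewhere, and keep the witnesses.
Thus $\pair{\qf{Q}}$ is complete among $\qf{Q}$-formulas for both reducibilities.
We abbreviate $\pair{\qf{P}}\lem\pair{\qf{Q}}$ to $\qf{P}\lem\qf{Q}$, and likewise for $\ledm$.
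Since $\pair{\qf{Q}}^\du$ and $\pair{\qf{Q}^\du}$ differ only by exchanging zero and nonzero entries, $\qf{P}\ledm\qf{Q}$ is equivalent to $\qf{P}^\du\ledm\qf{Q}^\du$.

\begin{lemma}\label{lem:prefix}
If $\qf{P}\lem\qf{Q}$, then $\qf{S}\qf{P}\lem\qf{S}\qf{Q}$ for every pattern $\qf{S}$.
The same holds for $\ledm$.
\end{lemma}

\begin{proof}
It suffices to prefix one quantifier ${\sf S}$.
An instance of $\pair{{\sf S}\qf{P}}$ is a sequence $(x_n)_n$ of instances of $\pair{\qf{P}}$.
Send it to $(\eta(x_n))_n$.
A witness on either side specifies certain indices $n$ and a witness at each of them.
Keep the indices, and apply $r_-(\cdot,x_n)$ or $r_+(\cdot,x_n)$ at each.
The map of instances does not depend on ${\sf S}$, so it also serves for the duals.
\end{proof}

\begin{lemma}\label{lem:rules}
For every pattern $\qf{R}$ and every quantifier ${\sf Q}$,
\[
\text{\rm(1)}\ \qf{R}\ledm{\sf Q}\qf{R},\quad
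\text{\rm(2)}\ \exists\exists\qf{R}\ledm\exists\qf{R},\quad
\text{\rm(3)}\ \exists\qf{R}\ledm\Ei\qf{R},\quad
\text{\rm(4)}\ \Ei\qf{R}\ledm\forall\exists\qf{R}.
\]
\end{lemma}

\begin{proof}
Use the following maps $x\mapsto y$, whose components are instances of $\pair{\qf{R}}$:
\[
\text{(1)}\ y_n=x,\qquad
\text{(2)}\ y_{\pair{m,n}}=x_{m,n},\qquad
\text{(3)}\ y_{\pair{n,u}}=x_n,\qquad
\text{(4)}\ y_{m,n}=x_{m+n}.
\]
In (1), a witness is copied to all the required indices, or read off from one of them.
In (2), the indices are renamed bijectively.
In (4), witnesses for $\Ei$ and for its dual $\Ai$ are merely reindexed by the shift $n\mapsto m+n$.
In (3), a witness at $n$ gives witnesses at all the indices $\pair{n,u}$, and any one of these gives it back.
For the dual of (3), witnesses at all $n$ give a witness with threshold $0$.
Conversely, given a threshold, we obtain a witness at $n$ by reading it at some $\pair{n,u}$ beyond that threshold.
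\end{proof}

By Lemma \ref{lem:prefix} and duality, these rules and their duals can be applied anywhere inside a pattern.
In particular, (1) lets us insert dummy quantifiers.
Moreover, the following replacements are valid in every context:
\begin{equation}\label{eq:identities}
\exists\exists\eqdm\exists,\qquad\forall\forall\eqdm\forall,\qquad\forall\Ei\eqdm\forall\exists.
\end{equation}
The last one holds because $\forall\exists\ledm\forall\Ei\ledm\forall\forall\exists\eqdm\forall\exists$ in every context.

\section{The structure of quantifier-patterns}

Our goal is the following theorem.

\begin{theorem}[Kihara \cite{KihArith}]\label{thm:main}~
\begin{enumerate}
\item Each $\Sigma_3$-pattern is ${\sf m}$-equivalent to exactly one of the three patterns in
\[\Ai\exists\ltm\Ai\Ei\ltm\exists\forall\exists.\]
\item Each $\Pi_3$-pattern is ${\sf m}$-equivalent to exactly one of the five patterns in
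\begin{gather*}
\forall\Ai\ltm\forall\Ai\forall\ltm\Ei\Ai\forall\ltm\forall\exists\forall,\\
\forall\Ai\ltm\Ei\forall\ltm\Ei\Ai\forall.
\end{gather*}
\item Each $\Pi_3$-pattern is ${\sf dm}$-equivalent to exactly one of the seven patterns in
\begin{gather*}
\forall\Ai\ltdm\forall\Ai\forall\ltdm\forall\exists\forall,\\
\Ei\forall\ltdm\Ei\Ai\ltdm\Ei\Ai\forall\ltdm\Ei\exists\forall\ltdm\forall\exists\forall.
\end{gather*}
\end{enumerate}
In each item, the only reductions between distinct listed patterns are those displayed and their compositions.
\end{theorem}

\subsection{Equivalence}

We name four patterns,
\[R_0=\forall,\qquad R_1=\Ai,\qquad R_2=\Ai\forall,\qquad R_3=\exists\forall,\]
and put $A_i=\forall R_i$ for $1\leq i\leq 3$ and $E_i=\Ei R_i$ for $0\leq i\leq 3$.
These are the seven patterns of Theorem \ref{thm:main} (3).

\begin{prop}\label{prop:normal}
Every $\Pi_3$-pattern is ${\sf dm}$-equivalent to some $A_i$ or $E_i$.
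Moreover, $\forall E_i\eqdm A_3$ for each $i$, and
\[
A_1\ledm A_2\ledm A_3,\qquad E_0\ledm E_1\ledm E_2\ledm E_3\ledm A_3.
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:rules} gives $\forall\ledm\Ai\ledm\Ai\forall\ledm\exists\forall\forall\eqdm\exists\forall$, that is,
\begin{equation}\label{eq:chain}
R_0\ledm R_1\ledm R_2\ledm R_3.
\end{equation}
Since $\exists R_0=R_3\eqdm\exists R_3$, prefixing $\exists$ shows that $\exists R_i\eqdm R_3$ for every $i$.
By \eqref{eq:identities}, $\forall E_i\eqdm\forall\exists R_i\eqdm A_3$.
The two chains follow by prefixing $\forall$ and $\Ei$ to \eqref{eq:chain}, together with $E_3\ledm\forall E_3\eqdm A_3$.

Now read Definition \ref{def:level} backwards and use induction on length.
A $\Pi_1$-pattern is a string of $\forall$'s, so it is ${\sf dm}$-equivalent to $R_0$.
A $\Sigma_2$-pattern is $\Ai$ alone, or $\Ai$ followed by a $\Pi_1$-pattern, or $\exists$ followed by a $\Pi_1$- or $\Sigma_2$-pattern.
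These cases give $R_1$, $R_2$ and $\exists R_i\eqdm R_3$.
A $\Pi_3$-pattern is $\Ei$ followed by a $\Pi_1$- or $\Sigma_2$-pattern, or $\forall$ followed by a $\Sigma_2$-pattern, or $\forall$ followed by a $\Pi_3$-pattern.
The first case gives some $E_i$, and the second some $A_i$.
The third gives $\forall A_i\eqdm A_i$ or $\forall E_i\eqdm A_3$.
\end{proof}

Two more reductions are available when the duals are disregarded.

\begin{lemma}\label{lem:two}~
\begin{enumerate}
\item If $\Ei$ does not occur in $\qf{R}$, then $\forall\qf{R}\lem\Ei\qf{R}$.
\item $\Ei\exists\lem\Ei$ and $\Ei\Ai\lem\Ei\forall$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\varphi=\pair{\qf{R}}$, use the equivalence
\[\forall n\,\varphi(x_n)\iff\Ei n\ \bigwedge_{i\leq n}\varphi(x_i).\]
Witnesses at all $n$ give a tuple of witnesses for each conjunction.
Conversely, the $i$th entry of a witness for the right side contains a witness for $\varphi(x_i)$.
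To make the right side an $\Ei\qf{R}$-formula, move the conjunction inward.
It passes through $\forall$ directly, through $\Ai$ by taking the largest threshold, and through $\exists$ by letting the variable code an $(n+1)$-tuple.
Each move translates witnesses in both directions, uniformly in $n$.

(2) Let ${\sf S}$ be $\exists$ or $\Ai$.
A witness for ${\sf S}t.\ x(n,t)=0$ is a number, and from any witness we can compute the least one by inspecting the entries below it.
Let $L(n,s)$ say that $s$ is the least witness.
For ${\sf S}=\exists$ this is decidable.
For ${\sf S}=\Ai$ it is the $\forall$-formula
\[\forall t\,\big[x(n,s+t)=0\ \land\ (s=0\lor x(n,s-1)\neq 0)\big].\]
Each $n$ has at most one such $s$, so
\[\Ei n\,{\sf S}t.\ x(n,t)=0\iff\Ei\pair{n,s}.\ L(n,s).\]
Given a witness $(n_i,s_i)_i$ for the left side, minimize each $s_i$ and code the pairs.
Conversely, a witness for the right side lists infinitely many distinct pairs, and their first coordinates are distinct.
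For each $i$, search for a listed pair with first coordinate at least $i$.
\end{proof}

\begin{cor}\label{cor:collapse}
We have $A_i\lem E_i$ for $1\leq i\leq 3$, and
\[A_3\eqm E_3,\qquad E_0\eqm E_1,\qquad R_1^\du\eqm R_2^\du\eqm R_3^\du.\]
\end{cor}

\begin{proof}
Lemma \ref{lem:two} gives $A_i\lem E_i$, $E_1\lem E_0$ and $R_3^\du=\forall\exists\lem\Ei\exists\lem\Ei=R_1^\du$.
The remaining directions come from Proposition \ref{prop:normal} and the dual of \eqref{eq:chain}.
\end{proof}

\subsection{Separation}

For $U\subseteq\om^\om$, write $U[n]=\{g(n):g\in U\}$.

\begin{lemma}\label{lem:cover}
Let $(U_k)_{k\in\om}$ be open subsets of $\om^\om$ such that each point lies in $U_k$ for infinitely many $k$.
Then, for some $n$, the set $K_n=\{k:U_k[n]\text{ is infinite}\}$ is infinite.
\end{lemma}

\begin{proof}
Suppose every $K_n$ is finite.
Choose $g(n)$ outside the finite set $\bigcup\{U_k[n]:k\in K_{n+1}\setminus K_n\}$, for each $n$.
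Let $g\in U_k$.
Since $U_k$ is open, $k\in K_n$ for all large $n$.
By the choice of $g$, there is no $n$ with $k\in K_{n+1}\setminus K_n$.
Hence $k\in K_0$.
So $g$ lies in $U_k$ for only finitely many $k$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sep}
{\rm(a)} $\forall\Ai\forall\not\lem\Ei\Ai\exists$.\quad
{\rm(b)} $\forall\exists\forall\not\lem\Ei\Ai\forall\exists$.
\end{theorem}

\begin{proof}
Suppose that $\eta,r_-,r_+$ give one of these reductions.
Its source $\varphi(x)$ is
\[
\text{(a)}\ \ \forall n\,\Ai a\,\forall t.\ x(n,a,t)=0,
\qquad
\text{(b)}\ \ \forall n\,\exists a\,\forall t.\ x(n,a,t)=0.
\]
In both cases a witness is a function $g\in\om^\om$.
Let $\zero$ be the zero array, and let $e_{n,a,t}$ be the array with $1$ at $(n,a,t)$ and $0$ elsewhere.
Then $e_{n,a,t}\to\zero$ as $t\to\infty$.
Every $g$ is a witness for $\varphi(\zero)$, and $g$ is a witness for $\varphi(e_{n,a,t})$ iff
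\begin{equation}\label{eq:test}
g(n)>a\ \text{ in case (a)},\qquad g(n)\neq a\ \text{ in case (b)}.
\end{equation}

The target is $\psi(y)\equiv\Ei k\,\Ai m\,\rho(k,m,y)$, where $\rho$ is an $\exists$-formula in case (a) and a $\forall\exists$-formula in case (b).
Call a pair $(k,c)$ {\em good for $x$} if $\rho(k,m,\eta(x))$ holds for all $m\geq c$.
Increasing $c$ preserves goodness.
A witness for $\psi(\eta(x))$ is a list $(k_i,c_i)_{i\in\om}$ of pairs good for $x$ with $k_i\geq i$.

Let $U_k$ be the set of $g$ such that $r_-(g,\zero)$ lists a pair with first coordinate $k$.
These sets are open, and each $g$ lies in infinitely many of them.
Fix $n$ as in Lemma \ref{lem:cover}.
Say that a pair {\em survives $a$} if it is good for $e_{n,a,t}$ for all large $t$.
A pair listed by $r_-(g,\zero)$ survives $a$ whenever $g$ satisfies \eqref{eq:test}.
Indeed, $r_-(g,e_{n,a,t})$ is then a witness, and by continuity it lists the same pair for all large $t$.

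\begin{claim}
For each $k\in K_n$, some pair $(k,c)$ is good for $\zero$ and survives every $a$.
\end{claim}

\begin{proof}
Take $g_0,g_1\in U_k$ with $g_0(n)\neq g_1(n)$.
Let $(k,d_j)$ be listed by $r_-(g_j,\zero)$, and put $c=\max\{d_0,d_1\}$.
Then $(k,c)$ is good for $\zero$.
Now fix $a$.

In case (b), one of $g_0,g_1$ satisfies \eqref{eq:test}.
So one of the pairs $(k,d_j)$ survives $a$, and hence $(k,c)$ does.

In case (a), some $g\in U_k$ satisfies \eqref{eq:test}, since $U_k[n]$ is infinite.
So some pair $(k,d)$ survives $a$.
The finitely many conditions $\rho(k,m,\eta(x))$ with $c\leq m<d$ are open in $x$ and true at $\zero$.
They are therefore true at $e_{n,a,t}$ for all large $t$, and $(k,c)$ survives $a$.
\end{proof}

List one such pair for each $k\in K_n$, in increasing order of $k$.
This list $w$ is a witness for $\psi(\eta(\zero))$, so we may put $a=r_+(w,\zero)(n)$.
By continuity there is $s$ such that $r_+(w',e_{n,a,t})(n)=a$ whenever $t\geq s$ and $w'$ is a witness for $\psi(\eta(e_{n,a,t}))$ that begins with the first $s$ pairs of $w$.
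All these pairs survive $a$, so they are good for $e_{n,a,t}$ for some $t\geq s$.
Since $\varphi(e_{n,a,t})$ is true, $\psi(\eta(e_{n,a,t}))$ has a witness.
Overwriting its first $s$ pairs with those of $w$ produces such a $w'$.
Then $r_+(w',e_{n,a,t})$ is a witness for $\varphi(e_{n,a,t})$ with value $a$ at $n$, contrary to \eqref{eq:test}.
\end{proof}

\begin{cor}\label{cor:sep}
The following reductions all fail:
\begin{gather*}
\text{\rm(i)}\ A_2\lem E_1,\qquad
\text{\rm(ii)}\ A_3\lem E_2,\qquad
\text{\rm(iii)}\ E_0\lem A_2,\\
\text{\rm(iv)}\ \Ai\forall\exists\lem\Ai\exists,\qquad
\text{\rm(v)}\ \exists\forall\exists\lem\Ai\forall\exists.
\end{gather*}
\end{cor}

\begin{proof}
Each would supply the marked step in the corresponding line below, after prefixing $\forall$ in (iii) and $\Ei$ in (iv) and (v).
The other steps insert dummy quantifiers or use \eqref{eq:identities}, Proposition \ref{prop:normal} and Corollary \ref{cor:collapse}.
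\begin{align*}
\text{(i)}\quad & A_2\hyp E_1\lem\Ei\Ai\exists,\\
\text{(ii)}\quad & A_3\hyp E_2\lem\Ei\Ai\forall\exists,\\
\text{(iii)}\quad & A_3\eqm\forall E_0\hyp\forall A_2\eqm A_2\lem E_2\lem\Ei\Ai\forall\exists,\\
\text{(iv)}\quad & A_2\lem E_2\lem\Ei\Ai\forall\exists\hyp\Ei\Ai\exists,\\
\text{(v)}\quad & A_3\lem E_3\lem\Ei\exists\forall\exists\hyp\Ei\Ai\forall\exists.
\end{align*}
Every line contradicts Theorem \ref{thm:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The labels (i)--(v) refer to Corollary \ref{cor:sep}.

(1) By Proposition \ref{prop:normal} and duality, each $\Sigma_3$-pattern is ${\sf dm}$-equivalent to some $A_i^\du=\exists R_i^\du$ or $E_i^\du=\Ai R_i^\du$.
We have $E_0^\du=\Ai\exists$.
For $i\geq 1$, Corollary \ref{cor:collapse} and Lemma \ref{lem:prefix} give
\[E_i^\du\eqm\Ai\Ei\eqm\Ai\forall\exists,\qquad A_i^\du\eqm\exists\forall\exists.\]
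The dual of $E_0\ledm E_3\ledm A_3$ is the required chain, and it is strict by (iv) and (v).

(2) By Proposition \ref{prop:normal} and Corollary \ref{cor:collapse}, each $\Pi_3$-pattern is ${\sf m}$-equivalent to one of $A_1,A_2,E_0,E_2,A_3$, and
\[A_1\lem A_2\lem E_2\lem A_3,\qquad A_1\lem E_1\eqm E_0\lem E_2.\]
By (i) and (iii), $A_2$ and $E_0$ are incomparable.
Hence $A_1$ is strictly below both and $E_2$ is strictly above both.
Finally, $E_2\ltm A_3$ by (ii).

(3) Proposition \ref{prop:normal} gives the seven representatives and the two chains.
A di-reduction induces ${\sf m}$-reductions between the patterns and between their duals.
Item (2), with $E_1\eqm E_0$ and $E_3\eqm A_3$, shows that the chains $A_1,A_2,A_3$ and $E_1,E_2,E_3$ are strict, and that no $E_j$ is di-reducible to $A_1$ or $A_2$.
Item (1), applied to the duals, shows that $E_1\not\ledm E_0$ and that no $A_i$ is di-reducible to any $E_j$.
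This excludes every further reduction.
\end{proof}

\begin{remark}
The second level comes for free.
The proof of Proposition \ref{prop:normal} reduces each $\Sigma_2$-pattern to $R_1$, $R_2$ or $R_3$.
These are ${\sf m}$-inequivalent because $A_1,A_2,A_3$ are, which recovers the separation $\Ai\ltm\Ai\forall\ltm\exists\forall$ of \cite{KihMany}.
Their duals show that the $\Pi_2$-patterns form one ${\sf m}$-class and three ${\sf dm}$-classes.
(The count of one $\Pi_2$-class in the introduction of \cite{KihArith} thus applies to $\eqm$ only.)
\end{remark}

\section{Open Question}

Kihara has asked for the classification at the fourth level; see \cite[Question 1]{KihArith} and \cite[Problem 3.1]{Open}.
We do not settle this, although Theorem \ref{thm:sep} shows that some $\Pi_4$-patterns are not even hard for all $\Pi_3$-formulas.

In the proof of Theorem \ref{thm:main} (3), each missing di-reduction was excluded by the failure of one of its two component ${\sf m}$-reductions.
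We do not know whether this remains possible at higher levels.

\begin{question}
Do $\qf{P}\lem\qf{Q}$ and $\qf{P}^\du\lem\qf{Q}^\du$ together imply $\qf{P}\ledm\qf{Q}$, for all quantifier-patterns $\qf{P}$ and $\qf{Q}$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Open}
G.~Barmpalias, S.~Gao, J.~He, T.~Kihara, A.~Nies, T.~Slaman, C.-M.~Tran, D.~Turetsky, P.~Welch, L.~Yu and H.~Zhang,
\emph{Open problems in mathematical logic}, arXiv:2608.26628, 2026.

\bibitem{KihMany}
T.~Kihara, \emph{Many-one reducibility with realizability}, arXiv:2403.16027, 2024.

\bibitem{KihArith}
T.~Kihara, \emph{The arithmetical hierarchy: a realizability-theoretic perspective}, arXiv:2410.15795, 2024.

\bibitem{Kle45}
S.~C.~Kleene, \emph{On the interpretation of intuitionistic number theory}, J. Symbolic Logic \textbf{10} (1945), 109--124.

\bibitem{Lev73}
L.~A.~Levin, \emph{Universal sequential search problems}, Problemy Peredachi Informatsii \textbf{9} (1973), no.~3, 115--116.

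\bibitem{Tro98}
A.~S.~Troelstra, \emph{Realizability}, in: Handbook of Proof Theory, North-Holland, 1998, 407--473.

\bibitem{Vel09}
W.~Veldman, \emph{The fine structure of the intuitionistic Borel hierarchy}, Rev. Symb. Log. \textbf{2} (2009), 30--101.

\end{thebibliography}

\end{document}
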